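\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\OS}{\mathsf{OS}}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}

\title{Homotopy rigidity of graphical configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, for $n\neq 1,2,4,8$, the homotopy type of the complement of a real hyperplane arrangement tensored with $\R^n$ determines the intersection lattice. This fails in each of the four remaining dimensions.

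For $n\neq 1,2,4,8$, it follows that two components of the little $n$-disks contractad are homotopy equivalent exactly when their graphs have isomorphic cycle matroids. We show that every homotopy equivalence of graphical configuration spaces agrees with a diffeomorphism on mod $2$ cohomology. We also classify, on mod $2$ cohomology, all continuous maps from a graphical configuration space to an ordinary one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lyskov~\cite{Lys} introduced contractads, which are operad-like structures with operations indexed by connected graphs. The basic topological example is the little $n$-disks contractad $\D_n$. Its component at a finite connected simple graph $\Gamma$ is homotopy equivalent to the \emph{graphical configuration space}
\[
\Conf_\Gamma(\R^n)=\{(x_v)\in(\R^n)^{V_\Gamma}\mid x_v\neq x_w\text{ for every edge }vw\}.
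\]
The homology of $\D_n$ was computed in~\cite{Lys}, and its formality was studied in~\cite{KL}. That computation expresses invariants of the space through the lattice of partitions of $\Gamma$ into connected subgraphs. Here we go in the opposite direction. We ask which of these spaces are homotopy equivalent, and which maps between them exist.

For $n=2$, the first question belongs to the homotopy classification problem for complements of complex hyperplane arrangements, see~\cite{Fal01}. Jiang and Yau~\cite{JY} showed that the \emph{homeomorphism} type of the complement of a line arrangement determines its intersection lattice. The homotopy type does not: counterexamples go back to Falk~\cite{Fal93}, and many more are given in~\cite{EF,LLM}. We show that, for arrangements defined over $\R$, this loss of information occurs only in the dimensions of the real division algebras.

\begin{thm*}[Theorem~\ref{thm:lattice}, Proposition~\ref{prop:sharp}]
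The following conditions on $n\geq1$ are equivalent.
\begin{enumerate}
\item If $\A$ and $\A'$ are central real hyperplane arrangements, and the complements of $\A\otimes\R^n$ and $\A'\otimes\R^n$ are homotopy equivalent, then $\A$ and $\A'$ have isomorphic intersection lattices.
\item $n\neq1,2,4,8$.
\end{enumerate}
\end{thm*}

\noindent For even $n$, the cohomology ring is a regraded Orlik--Solomon algebra, so it does not determine the lattice. We use in addition the divided square on mod $2$ cohomology. The Hopf invariant one theorem of Adams~\cite{Ada} forces every continuous map between the complements to respect this operation, and we prove that the algebra with this operation remembers the matroid.

For graphs we obtain a complete classification, together with a description of the equivalences.

\begin{thm*}[Theorem~\ref{thm:diffeo}, Corollary~\ref{cor:graphs}]
Let $n\neq1,2,4,8$. The spaces $\Conf_\Gamma(\R^n)$ and $\Conf_{\Gamma'}(\R^n)$ are homotopy equivalent if and only if $\Gamma$ and $\Gamma'$ have isomorphic cycle matroids. Every homotopy equivalence between them agrees with a diffeomorphism on mod $2$ cohomology.
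\end{thm*}

Finally, we consider arbitrary maps to the ordinary configuration space $\Conf_m(\R^n)$. Such maps can be composed pointwise, using the little disks operad. Among them are the \emph{conformal projections}, which forget some of the points, possibly after sending one point to infinity by an inversion. On mod $2$ cohomology these generate all maps, apart from pieces that factor through two small spaces.

\begin{thm*}[Theorem~\ref{thm:maps}, Theorem~\ref{thm:realise}]
Let $n\neq1,2,4,8$ and $m\geq 2$. Every continuous map $\Conf_\Gamma(\R^n)\to\Conf_m(\R^n)$ agrees on mod $2$ cohomology with an iterated operadic composite of conformal projections and of maps that factor through $\Conf_3(\R^n)$ or $S^{n-1}\times S^{n-1}$. If $n$ is even, then a homomorphism of the graded mod $2$ cohomology algebras is induced by such a map if and only if it commutes with the divided square.
\end{thm*}

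The closest earlier result is due to Yagi and Yoshinaga~\cite{YY}. They study the graded Varchenko--Gelfand algebra, which is the cohomology ring of the complement for odd $n\geq3$. They recover the oriented matroid from it when the arrangement is generic in codimension two, which for a graph means that it has no triangles. This contains the corresponding special case of our first theorem, and their square-zero classes are the prototype of our isotropic sets. The special role of the dimensions $1,2,4,8$ for $\Conf_3(\R^n)$ was found by Massey~\cite{Mas}. Our inversions are analogues of the Cremona maps of Shaw and Werner~\cite{SW}.

The results have two limitations. Maps are classified on mod $2$ cohomology, and not up to homotopy. Also, we prove the first theorem for all $n$-arrangements with a Sylvester--Gallai property, and we do not know whether it holds for all $n$-arrangements.

\subsection*{Organisation} Section~\ref{sec:square} introduces the divided square and proves its naturality. In Section~\ref{sec:matroid}, we reconstruct the matroid. Section~\ref{sec:graphs} treats equivalences of graphical configuration spaces, and Section~\ref{sec:maps} treats arbitrary maps. A statement on edge colourings is proved in Appendix~\ref{app}.

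\section{The divided square}\label{sec:square}
In this section, we recall the cohomology of $n$-arrangements and equip it with a quadratic operation. We then show that this operation is natural outside four dimensions. Cohomology has coefficients in $\F_2$ unless stated otherwise, and we write $S=S^{n-1}$.

\subsection{Arrangements and Orlik--Solomon algebras}
An \emph{$n$-arrangement} is a finite family $\A=\{H_e\}_{e\in E}$ of distinct linear subspaces of codimension $n$ in a finite-dimensional real vector space $V$, such that every intersection has codimension divisible by $n$. We denote its complement by $U_\A$. The function $\rk X=\frac1n\codim\bigcap_{e\in X}H_e$ defines a simple matroid on $E$, whose lattice of flats is the intersection lattice. Elements of $E$ are called \emph{points}, and flats of rank two are called \emph{lines}.

Tensoring a central real hyperplane arrangement with $\R^n$ gives an $n$-arrangement with the same matroid. For the hyperplanes $x_v=x_w$ indexed by the edges of $\Gamma$, we get the complement $\Conf_\Gamma(\R^n)$ and the cycle matroid of $\Gamma$.

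Let $M$ be a loopless matroid on $E$, and let $\Lambda$ be the exterior algebra over $\F_2$ generated by $E$. Put $e_X=\prod_{e\in X}e$, and let $\partial$ be the derivation with $\partial e=1$ for all $e\in E$. For $e_0\in X$ we have
\begin{equation}\label{eq:del}
\partial e_X=\prod_{e\in X\setminus e_0}(e+e_0).
\end{equation}
The \emph{Orlik--Solomon algebra} is $\OS(M)=\Lambda/I$, where $I$ is generated by the elements $\partial e_C$ for circuits $C$. We use the following standard facts, see~\cite[Ch.~3]{OT} and~\cite{Fal01}.
\begin{itemize}
\item[(OS1)] If $X$ is dependent, then $e_X$ and $\partial e_X$ vanish in $\OS(M)$. If $X$ is independent and non-empty, then neither vanishes.
\item[(OS2)] The subalgebra generated by $X\subset E$ is $\OS(M|X)$. Direct sums of matroids correspond to tensor products of algebras.
\item[(OS3)] For each flat $F$, there is an algebra endomorphism $\pi_F$ which fixes the points of $F$ and kills all other points.
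\item[(OS4)] If $M$ is simple, then $\OS^2(M)=\bigoplus_L\OS^2(M|L)$, where $L$ runs over the lines. For any $e_0\in L$, the products $e_0f$ with $f\in L\setminus e_0$ form a basis of $\OS^2(M|L)$.
\end{itemize}

A chain of flats $\varnothing=F_0\subset F_1\subset\dots\subset F_k$ defines a \emph{flag homomorphism} from $\OS(M)$ to the exterior algebra on $y_1,\dots,y_k$. It sends the points of $F_i\setminus F_{i-1}$ to $y_i$, and the points outside $F_k$ to $0$. It is well defined by~\eqref{eq:del}: a circuit never has exactly one point outside a flat, so two of its points have the same image.

For $n\geq2$, de Longueville and Schultz~\cite[\S5]{dLS} give a presentation of the cohomology ring of the complement of an $n$-arrangement with matroid $M$. Modulo $2$ it reads
\[
H^\bullet(U_\A)\cong\OS(M).
\]
Here $e$ has degree $n-1$ and is pulled back from $(V/H_e)\setminus0\simeq S$. The basis of homology dual to $E$ consists of the \emph{meridians}, which are small spheres linking one subspace $H_e$.

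\subsection{Isotropic sets}
Let $M$ be simple. We identify a subset $v\subset E$ with the sum of its points in $\OS^1(M)$.

\begin{defi}
The divided square is the map
\[
q\colon\OS^1(M)\to\OS^2(M),\qquad q(v)=\sum_{\{e,f\}\subset v,\ e\neq f}ef.
\]
A non-empty set $v$ is isotropic if $q(v)=0$.
\end{defi}

\noindent The map $q$ is determined by the conditions
\begin{equation}\label{eq:polar}
q(e)=0\quad(e\in E),\qquad q(u+v)=q(u)+q(v)+uv.
\end{equation}

\begin{lemma}\label{lem:isotropic}
A non-empty set $v$ is isotropic if and only if each line that meets $v$ does so in an odd number of points. In particular, isotropic sets have odd cardinality, and all subsets of a line with odd cardinality are isotropic.
\end{lemma}
\begin{proof}
Suppose that a line $L$ meets $v$ in $k\geq1$ points, and let $e_0$ be one of them. For $e,f\in L$ with $e\neq f$ we have $ef=e_0e+e_0f$. So the component of $q(v)$ at $L$ is $(k-1)\sum_{f\in v\cap L}e_0f$. By (OS4), it vanishes exactly when $k$ is odd.

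If $v$ is isotropic and $e\in v$, then the lines through $e$ split $v\setminus e$ into sets of even cardinality. The last assertion holds because two lines have at most one common point.
\end{proof}

\begin{defi}
A simple matroid has the Sylvester--Gallai property if all its isotropic sets have rank at most two.
\end{defi}

\noindent Every simple matroid representable over $\R$ has this property. Indeed, if $v$ has rank at least three, intersect it with a flat of rank three spanned by points of $v$. We get a finite non-collinear subset of the real projective plane. By the Sylvester--Gallai theorem, some line of this plane contains exactly two points of $v$.

\subsection{Naturality}
Let $\A$ be an $n$-arrangement with $n\geq2$, and let $e$ be a point of a line $L$. Put $H_L=\bigcap_{f\in L}H_f$, and choose $p\in H_L$ which lies on no $H_f$ with $f\notin L$. Choose decompositions $V=N_1\oplus H_e$ and $H_e=N_2\oplus H_L$. For $f\in L\setminus e$ we have $H_e\cap H_f=H_L$, so $N_2$ projects isomorphically onto $V/H_f$. Hence, for small $\delta>0$ and unit vectors $u_i\in N_i$, the formula
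\[
\tau_{e,L}(u_1,u_2)=p+\delta^2u_1+\delta u_2
\]
defines a map $\tau_{e,L}\colon S\times S\to U_\A$. It induces the flag homomorphism of the chain $\{e\}\subset L$.

\begin{prop}\label{prop:natural}
Let $n\neq1,2,4,8$, and let $g\colon U_\A\to U_{\A'}$ be a continuous map between complements of $n$-arrangements. Then $g^*$ commutes with $q$.
\end{prop}
\begin{proof}
By~\eqref{eq:polar}, it is enough to show that $q(v)=0$ for $v=g^*e'$, where $e'$ is a point of $\A'$. The class $v$ is the pullback of the generator along some map $h\colon U_\A\to S$.

Suppose that $q(v)\neq0$. By Lemma~\ref{lem:isotropic}, some line $L$ meets $v$ in a positive even number of points. For $e\in v\cap L$ we get $\tau_{e,L}^*v=y_1+y_2$. So $h\tau_{e,L}\colon S\times S\to S$ has bidegree $(a,b)$ with $a$ and $b$ odd. Its Hopf construction $S^{2n-1}\to S^n$ has the odd Hopf invariant $\pm ab$, see~\cite[Ch.~I]{SE}. By Adams' theorem~\cite{Ada}, this is impossible for $n\neq1,2,4,8$.
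\end{proof}

\section{Reconstruction of the matroid}\label{sec:matroid}
In this section, we recover a matroid from its Orlik--Solomon algebra and the divided square. An isomorphism of algebras need not send points to points, so the bijection between the ground sets has to be constructed.

\subsection{Shared lines}

\begin{theorem}\label{thm:algebra}
Let $M$ and $M'$ be simple matroids with the Sylvester--Gallai property. If there is an isomorphism of graded algebras $\OS(M')\to\OS(M)$ commuting with $q$, then $M\cong M'$.
\end{theorem}

We identify the two algebras and write $W$ for the part of degree one. The ground sets $E$ and $E'$ become two bases of $W$. The exterior algebra $\Lambda$ of $W$, the ideal $I$, and the set of isotropic elements are the same for both. For a subset $X$ of either basis, $W_X$ denotes its span.

Each element of $E'$ is isotropic, so it is a sum of an odd number of elements of $E$. Therefore the number of terms of $w\in W$ has the same parity in both bases, and we call $w$ \emph{odd} or \emph{even} accordingly.

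\begin{lemma}\label{lem:local}
Let $Z\subset W$ be a subspace of dimension at least three, all of whose odd elements are isotropic. If $Z$ contains a point $e\in E$, then $Z\subset W_L$ for some line $L$ of $M$.
\end{lemma}
\begin{proof}
Take odd $b,c\in Z$ with $e,b,c$ linearly independent, and put $d=e+b+c$. View $b,c,d$ as subsets of $E$. Each point of $(b\cup c\cup d)\setminus e$ belongs to exactly two of them, and we call this pair its \emph{type}. At least two types occur, since otherwise one of $b,c,d$ would equal $e$.

A line which avoids $e$ meets $b,c,d$ in three sets with sum zero. Each is empty or of odd cardinality, so one is empty. Thus only one type can occur on such a line. Equivalently, two points of different types are always collinear with $e$. Since two types occur, the whole of $b\cup c\cup d$ lies on a single line through $e$. This line is already spanned by $e$ and the points of $b$. Letting $c$ vary proves the lemma.
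\end{proof}

Put $E_0=E\cap E'$, $D=E\setminus E_0$ and $D'=E'\setminus E_0$. A line $L$ of $M$ with at least three points is \emph{shared} if $W_L=W_{L'}$ for a line $L'$ of $M'$. In this case we also call $L'$ shared.

\begin{lemma}\label{lem:shared}
Each point $d\in D$ lies on exactly one shared line $L_d$. The same holds for the points of $D'$.
\end{lemma}
\begin{proof}
As a subset of $E'$, the element $d$ is isotropic and is not a single point. By the Sylvester--Gallai property, it spans a line $L'$ with at least three points. Lemma~\ref{lem:local} gives $W_{L'}\subset W_L$ for a line $L$ of $M$. The same lemma for $M'$ gives $W_L\subset W_{L''}$ for a line $L''$ of $M'$. So $L''=L'$, and $L$ is a shared line containing $d$.

If $e\in E$ lies on two shared lines $L_1,L_2$, then $W_{L_1}\cap W_{L_2}$ is spanned by $e$, and also by $L_1'\cap L_2'$. Hence $e\in E_0$.
\end{proof}

\noindent For a shared line we have $L\cap E_0=W_L\cap E_0=L'\cap E_0$. So the sets $D_L=L\setminus E_0$ and $D'_L=L'\setminus E_0$ have the same cardinality.

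\subsection{The bijection}
We call $d\in D$ \emph{fixed} if it belongs to a circuit $C$ with $L_d\not\subset\cl C$, and \emph{free} otherwise. We use the same words for points of $D'$, with respect to $M'$.

\begin{lemma}\label{lem:bijection}
For each shared line $L$ there is a bijection $\beta\colon D_L\to D'_L$ such that
\[
d+\beta d\in W_{L\cap E_0}\quad\text{whenever $d$ or $\beta d$ is fixed.}
\]
\end{lemma}
\begin{proof}
Both $D_L$ and $D'_L$ are bases of $W_L/W_{L\cap E_0}$, so we may assume that $|D_L|\geq2$. The sets $E\setminus D_L$ and $E'\setminus D'_L$ have the same span, namely the span of $E_0$ and the other shared lines. Let $T\subset W^*$ be its annihilator. It is dual to $W_L/W_{L\cap E_0}$, and has bases $\{t_d\}$ and $\{t_{d'}\}$ dual to $D_L$ and $D'_L$.

Let $K$ be the space of even elements of $W_L$, and put $(I:K)=\{z\in\Lambda\mid Kz\subset I\}$. For $t\in T$, let $\iota_t$ be the derivation of $\Lambda$ extending $t$, and put
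\[
J_t=K\Lambda+(I:K)+\iota_t(I).
\]
Since $\iota_t$ is a derivation and $I\subset(I:K)$, this is an ideal. Its definition uses neither basis. We now compute it in the basis $E$.

The ideal $J_t$ is generated by $J_0$ and the elements
\begin{equation}\label{eq:iota}
\iota_t(\partial e_C)=\sum_{d\in C,\ t(d)=1}\partial e_{C\setminus d},
\end{equation}
where $C$ runs over the circuits of $M$. Suppose that $L\subset\cl C$, and let $X=C\setminus d$. For each $a\in L$, either $a\in X$ or $X\cup a$ is dependent, and in both cases $a\,\partial e_X\equiv e_X$ modulo $I$. Hence $\partial e_X\in(I:K)$. If instead $L\not\subset\cl C$, then $C$ meets $L$ in at most one point, and~\eqref{eq:iota} has at most one term. Consequently
\begin{equation}\label{eq:J}
J_t=J_0+\sum_{d\text{ fixed},\ t(d)=1}J_{t_d}.
\end{equation}

\begin{claim*}
If $d\in D_L$ is fixed and $c\in D_L\setminus d$, then $J_{t_d}\not\subset J_{t_c}$.
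\end{claim*}

\noindent To see this, define $\chi\colon\Lambda\to\OS(M/c)$ by $\chi(c)=d$ and $\chi(e)=e$ for $e\neq c$. It kills $K$, because the points of $L\setminus c$ are parallel in $M/c$. For every circuit $C$ of $M$, the set $C\setminus c$ is dependent in $M/c$. If $c\in C$, then $\partial e_C=e_{C\setminus c}+c\,\partial e_{C\setminus c}$. So by (OS1), $\chi$ kills every $\partial e_C$ and every $\iota_{t_c}(\partial e_C)$. Hence it kills $I$ and $\iota_{t_c}(I)$.

Next let $z\in(I:K)$, and let $z_0$ be obtained from $z$ by substituting $d$ for $c$. Then $(c+d)z_0=(c+d)z\in I$. Applying $\iota_{t_c}$ gives $z_0\in\iota_{t_c}(I)$, so $\chi(z)=\chi(z_0)=0$. Thus $\chi$ kills $J_{t_c}$.

Finally, choose a circuit $C\ni d$ with $L\not\subset\cl C$. Then $c\notin\cl C$, so $C\setminus d$ is independent in $M/c$. The element $\partial e_{C\setminus d}$ of $J_{t_d}$ is therefore not killed by $\chi$. This proves the claim.

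By the claim and~\eqref{eq:J}, the set $T_0=\{t\in T\mid J_t=J_0\}$ is the span of the $t_d$ with $d$ free. Moreover, among the ideals $J_t$ with $t\notin T_0$, the ideal $J_t$ is minimal under inclusion exactly when $t\in t_d+T_0$ for a fixed point $d$. The same statements hold for $M'$.

So the fixed points of $D_L$ and those of $D'_L$ give the same basis of $T/T_0$. This defines $\beta$ on fixed points, and we extend it arbitrarily to free points. The annihilator of $T_0$ in $W_L/W_{L\cap E_0}$ has a basis formed by the fixed points of $D_L$, and another formed by the fixed points of $D'_L$. Both are dual to the same basis of $T/T_0$, so they coincide.
\end{proof}

\noindent Together with the identity on $E_0$, these maps form a bijection $\beta\colon E\to E'$.

\subsection{Comparison of ranks}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
For $X\subset E$, let $r(X)$ be the rank of $X$ in $M$, and let $r'(X)$ be the rank of $\beta X$ in $M'$. We show that $r=r'$.

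The \emph{defect} of $X$ is the number of points $d\in X\cap D$ with $L_d\not\subset X$. A set $X$ of defect zero is a union of shared lines and points of $E_0$, so $W_X=W_{\beta X}$. By (OS1), $r(X)$ is the greatest length of a non-zero product of elements of $W_X$. Hence $r(X)=r'(X)$ for such sets.

Suppose that $r(X)\neq r'(X)$ for some $X$, and choose $X$ with the smallest defect $k\geq1$. By symmetry, we may assume that $r(X)<r'(X)$. Write $X=G\cup\{d_1,\dots,d_k\}$, where the $d_i$ are the points counted by the defect and $G$ has defect zero. Put $X_i=X\setminus d_i$, $L_i=L_{d_i}$ and $F=\cl X$.

Each $X_i$ has smaller defect, so $r(X_i)=r'(X_i)$. It follows that
\[
r(X_i)=r'(X_i)=r(X),\qquad r'(X)=r(X)+1.
\]
Thus $\cl X_i=F$, and each $\beta d_i$ is a coloop of $M'|\beta X$. In particular, $r(X)=r(G)+k-1$. The set $X\cup L_i$ also has smaller defect, so
\[
r(X\cup L_i)=r'(X\cup L_i)\geq r'(X)>r(X).
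\]
Therefore $F\cap L_i=\{d_i\}$. Since $d_i\in\cl X_i$, the point $d_i$ lies in a circuit contained in $X$, and so it is fixed. Lemma~\ref{lem:bijection} gives
\begin{equation}\label{eq:fixed}
d_i+\beta d_i\in W_{L_i\cap E_0}.
\end{equation}

Let $F'$ be the closure of $\beta X_1$ in $M'$. It does not contain $\beta d_1$. For $x\in E_0$, the set $X_1\cup x$ has defect less than $k$, so $x\in F'$ if and only if $x\in F$. Hence $F'$ avoids all the sets $L_i\cap E_0$. By~\eqref{eq:fixed}, the endomorphism $\pi_{F'}$ of $\OS(M')$ kills $d_1$ and sends $d_i$ to $\beta d_i$ for $i\geq2$. It is the identity on $W_G=W_{\beta G}$.

Let $B$ be a basis of $M|G$. The set $B\cup\{d_1,\dots,d_k\}$ has $r(X)+1$ elements, so it is dependent in $M$. We obtain
\[
0=\pi_{F'}\bigl(\partial(e_B\,d_1\cdots d_k)\bigr)=e_B\cdot\beta d_2\cdots\beta d_k.
\]
But $e_B$ is a non-zero element of the subalgebra $\OS(M'|\beta G)$, and the $\beta d_i$ are coloops of $M'|\beta X$. By (OS2) the product is non-zero, which is a contradiction.
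\end{proof}

Combining this with Proposition~\ref{prop:natural}, we arrive at the topological statement.

\begin{theorem}\label{thm:lattice}
Let $n\neq1,2,4,8$. Let $\A$ and $\A'$ be $n$-arrangements whose matroids have the Sylvester--Gallai property, for instance real hyperplane arrangements tensored with $\R^n$. If some continuous map $U_\A\to U_{\A'}$ induces an isomorphism on mod $2$ cohomology, then $\A$ and $\A'$ have isomorphic intersection lattices.
\end{theorem}

\noindent\textbf{Remark:} The Sylvester--Gallai hypothesis cannot be dropped from Theorem~\ref{thm:algebra}. Let $M$ be a finite projective plane of odd order, and let $M'$ be the dual plane. The complements of the lines of $M$ form an orthonormal basis of $\F_2^E$. They are isotropic, and so is the sum of the complements of any three concurrent lines. By~\eqref{eq:polar} they satisfy the quadratic relations of $\OS(M')$. They satisfy the cubic ones because $\OS^4(M)=0$. Comparing dimensions, we get an isomorphism $\OS(M')\to\OS(M)$ commuting with $q$. However, the Hall plane of order $9$ is not self-dual.

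\section{Equivalences of graphical configuration spaces}\label{sec:graphs}
In this section, we realise all homotopy equivalences by diffeomorphisms on mod $2$ cohomology. At the end, we treat the four exceptional dimensions. From now on we omit $\R^n$ from the notation for configuration spaces.

\subsection{Inversions}
The lines of a cycle matroid have two or three points. By Lemma~\ref{lem:isotropic} and the Sylvester--Gallai property, the isotropic sets are exactly the edges and the triangles. Both are represented by maps to a sphere. For $z\in\R^n\setminus0$, put $z^*=z/|z|^2$.

\begin{lemma}\label{lem:triangle}
Let $n\geq2$, and let $a,b,c$ be the vertices of a triangle of $\Gamma$. The map
\[
\Conf_\Gamma\to\R^n\setminus0,\qquad x\mapsto(x_b-x_a)^*-(x_c-x_a)^*
\]
pulls the generator back to the sum of the three edges of the triangle.
\end{lemma}
\begin{proof}
We evaluate on meridians. On the meridian of the edge $ab$, the first term dominates and has the direction of $x_b-x_a$, so the degree is $\pm1$. The edge $ac$ is similar. On the meridian of $bc$ the degree is $\pm1$, because $z\mapsto z^*$ is a diffeomorphism. On all other meridians the map is close to a non-zero constant.
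\end{proof}

Let $a$ be a vertex of $\Gamma$. Let $B$ be a \emph{block} of $\Gamma-a$, that is, a bridge or a maximal $2$-connected subgraph, and suppose that all vertices of $B$ are adjacent to $a$. For a vertex $u$ in the component of $\Gamma-a$ containing $B$, let $b(u)$ be the vertex of $B$ nearest to $u$ in $\Gamma-a$. The \emph{inversion} at $(a,B)$ replaces each such $x_u$ by
\[
x_a+\frac{x_u-x_a}{|x_{b(u)}-x_a|^2},
\]
and leaves the other points in place.

The ends of an edge of this component outside $B$ have the same nearest vertex in $B$. So the formula preserves the direction of every edge of $\Gamma$ outside $B$. On the vertices of $B$, it is the usual inversion with centre $x_a$. It is therefore a smooth involution of $\Conf_\Gamma$. By Lemma~\ref{lem:triangle}, on cohomology it sends each edge of $B$ to the triangle which that edge forms with $a$, and it fixes the other edges.

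\subsection{The classification}

\begin{theorem}\label{thm:diffeo}
Let $n\neq1,2,4,8$, and let $g\colon\Conf_\Gamma\to\Conf_{\Gamma'}$ induce an isomorphism on mod $2$ cohomology. Then $g^*$ is induced by a diffeomorphism, which is a composite of inversions and a linear isomorphism.
\end{theorem}
\begin{proof}
We apply Section~\ref{sec:matroid} to $g^*$. A shared line $L$ is a triangle, and $W_L$ has four odd elements. So $L$ and $L'$ have at least two common elements. Thus for $d\in D$, the other two edges of $L_d$ lie in $E_0$, and $\beta d$ is the sum of the three edges of $L_d$. We call the vertex of $L_d$ opposite to $d$ the \emph{apex} of $d$.

A cycle matroid has a unique real representation up to projective equivalence~\cite[\S6.6]{Oxl}. Hence the matroid isomorphism $\beta$ is induced by a linear isomorphism $\Conf_\Gamma\to\Conf_{\Gamma'}$. Composing $g$ with its inverse, we get a self-map of $\Conf_\Gamma$. It induces the automorphism $\theta$ which fixes $E_0$ and sends each $d\in D$ to the triangle $L_d$.

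\begin{claim*}
Let $C$ be an induced cycle of $\Gamma-a$. If one edge of $C$ has apex $a$, then all its edges have apex $a$.
\end{claim*}

\noindent First, no edge of $C$ has its apex on $C$. Otherwise $C$ would be a shared triangle, whose only edge in $D$ has an apex different from $a$.

Suppose that the claim fails. Then we can number the vertices of $C$ cyclically as $b_0,b_1,\dots,b_k=b_0$, with edges $e_i=b_{i-1}b_i$, so that $e_k$ has apex $a$ and $e_{k-1}$ does not. Consider the chain of flats spanned by the initial segments of the sequence of edges
\[
e_1,\ \dots,\ e_{k-2},\ ab_{k-1},\ e_{k-1},
\]
and let $\chi$ be its flag homomorphism.

For $i\leq k-2$ we have $\chi\theta(e_i)=y_i$. Indeed, if $e_i\in D$, then the other two edges of its triangle lie outside the $i$-th flat and have the same image. Next, $\chi\theta(e_k)=y_{k-1}+y_k+y_k=y_{k-1}$. Finally, $\chi\theta(e_{k-1})=y_k$, because the apex of $e_{k-1}$, if there is one, is neither $a$ nor a vertex of $C$. So $\chi\theta(e_C)=y_1\cdots y_k\neq0$. This contradicts $e_C=0$ and proves the claim.

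Any two edges of a block are linked by a sequence of induced cycles in which consecutive cycles share an edge; one sees this by splitting a cycle along its chords. So the edges with apex $a$ form a union of blocks $B$ of $\Gamma-a$. As $a$ varies, these blocks have no common edges, and the edges from $a$ to $B$ lie in $E_0$. Hence the composite of the inversions at all these pairs $(a,B)$ induces $\theta$.
\end{proof}

\begin{cor}\label{cor:graphs}
For $n\neq1,2,4,8$ and connected graphs $\Gamma,\Gamma'$, the following are equivalent:
\begin{enumerate}
\item $\D_n(\Gamma)$ and $\D_n(\Gamma')$ are homotopy equivalent;
\item $\Conf_\Gamma$ and $\Conf_{\Gamma'}$ are diffeomorphic;
\item $\Gamma$ and $\Gamma'$ have isomorphic cycle matroids.
\end{enumerate}
If $\Gamma$ is $3$-connected, then these conditions are equivalent to $\Gamma\cong\Gamma'$.
\end{cor}
\begin{proof}
We have $\D_n(\Gamma)\simeq\Conf_\Gamma$ by~\cite{Lys}. So (2) implies (1), and (1) implies (3) by Theorem~\ref{thm:lattice}. We saw above that (3) implies (2). The last statement is Whitney's theorem~\cite[\S5.3]{Oxl}.
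\end{proof}

\subsection{The exceptional dimensions}
The next example adapts the parallel connection construction of Eschenbrenner and Falk~\cite{EF} to all normed division algebras.

\begin{prop}\label{prop:sharp}
For $n=1,2,4,8$, there are connected graphs with non-isomorphic cycle matroids and diffeomorphic configuration spaces.
\end{prop}
\begin{proof}
Let $\Gamma$ have the edges $12,13,23,14,24,15$, and let $\Gamma'$ have the edges $12,13,23,14,45,15$. Only $\Gamma$ has a bridge, so the matroids differ. Identify $\R^n$ with a normed division algebra, and put $z_i=x_i-x_1$. The linear automorphism $z\mapsto z_5(z_2^{-1}z)$ sends $z_2$ to $z_5$. Applying it to $z_4$, and keeping the other points in place, gives a diffeomorphism $\Conf_\Gamma\to\Conf_{\Gamma'}$.
\end{proof}

\section{Maps to ordinary configuration spaces}\label{sec:maps}
In this section, we encode maps $\Conf_\Gamma\to\Conf_m$ by edge colourings of the complete graph $\K_m$. Decomposing a colouring then gives an operadic decomposition of the map. We assume throughout that $n\neq1,2,4,8$ and $m\geq2$.

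\subsection{Admissible colourings}
Let $\hG$ be obtained from $\Gamma$ by adding a vertex $\infty$ adjacent to all others. We identify a triangle of $\hG$ with the sum of those of its edges that lie in $\Gamma$. This matches the triangles of $\hG$ bijectively with the isotropic sets. A \emph{colour} is a triangle of $\hG$ or $0$. A \emph{tetrahedron} is a clique of $\hG$ with four vertices, and its four triangles are its \emph{faces}.

\begin{lemma}\label{lem:tetra}
Three distinct colours $u,v,w$ satisfy $uv+uw+vw=0$ if and only if they are faces of one tetrahedron.
\end{lemma}
\begin{proof}
By~\eqref{eq:polar}, the equation says that $q(u+v+w)=0$. If one colour is $0$, then $u+v+w$ is non-empty and of even cardinality, so the equation fails. Otherwise it says that $u+v+w$ is a fourth triangle. This is the case for faces of a tetrahedron.

Conversely, suppose that four distinct triangles have sum zero. The sum of their boundaries in $\hG$ is a mod $2$ cycle supported on the edges at $\infty$, so it vanishes. Two triangles share at most one edge. Hence each of the four shares its three edges with the three others, one edge with each. This forces them to be the faces of a tetrahedron.
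\end{proof}

\begin{defi}
In an edge colouring of $\K_m$, a triple of vertices is rainbow if its three edges have distinct colours. The colouring is admissible if the colours of each rainbow triple are faces of one tetrahedron.
\end{defi}

The relations of $H^\bullet(\Conf_m)$ are generated by those of the triangles of $\K_m$. So by~\eqref{eq:polar} and Lemma~\ref{lem:tetra}, admissible colourings are the same as graded homomorphisms $H^\bullet(\Conf_m)\to H^\bullet(\Conf_\Gamma)$ commuting with $q$. By Proposition~\ref{prop:natural}, each map $g\colon\Conf_\Gamma\to\Conf_m$ has the admissible colouring $c(ij)=g^*(ij)$.

Let $p,\sigma_1,\dots,\sigma_m$ be distinct, pairwise adjacent vertices of $\hG$. They define a \emph{conformal projection} $\Conf_\Gamma\to\Conf_m$. If $p=\infty$, its $i$-th coordinate is $x_{\sigma_i}$. Otherwise its $i$-th coordinate is $(x_{\sigma_i}-x_p)^*$, understood as $0$ when $\sigma_i=\infty$. By Lemma~\ref{lem:triangle}, its colouring is
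\begin{equation}\label{eq:conformal}
c(ij)=\{p,\sigma_i,\sigma_j\}.
\end{equation}

A set $Y$ of vertices of $\K_m$ is a \emph{module} if, for every $z\notin Y$, all edges from $z$ to $Y$ have the same colour. A colouring is \emph{prime} if $m\geq3$ and there is no module with $1<|Y|<m$. The following statement is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:prime}
A prime admissible colouring is of one of the following types:
\begin{itemize}
\item[(a)] it uses at most two colours;
\item[(b)] all its colours are faces of one tetrahedron;
\item[(c)] it has the form~\eqref{eq:conformal}.
\end{itemize}
\end{prop}

\subsection{Decomposition and realisation}
Given $g_1\colon\Conf_\Gamma\to\Conf_k$ and $g_2\colon\Conf_\Gamma\to\Conf_l$, the little disks operad defines an \emph{operadic composite} $g_1\circ_ig_2\colon\Conf_\Gamma\to\Conf_{k+l-1}$, up to homotopy. It replaces the $i$-th point of $g_1(x)$ by a small copy of $g_2(x)$. We allow any relabelling of the resulting points. Edges inside the copy get their colours from $g_2$, and all other edges get theirs from $g_1$.

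\begin{theorem}\label{thm:maps}
Every map $g\colon\Conf_\Gamma\to\Conf_m$ agrees on mod $2$ cohomology with an iterated operadic composite of conformal projections and of maps that factor through $\Conf_3$ or $S\times S$.
\end{theorem}
\begin{proof}
We use induction on $m$. Suppose that the colouring of $g$ has a module $Y$ with $1<|Y|<m$, and choose $i\in Y$. Obtain $g_1$ from $g$ by forgetting the points of $Y\setminus i$, and $g_2$ by forgetting the points outside $Y$. Then $g_1\circ_ig_2$ has the same colouring as $g$, and the induction hypothesis applies to $g_1$ and $g_2$.

Otherwise the colouring is prime, or $m=2$, which we include in type (a). Type (c) is the colouring of a conformal projection. For the other types, we find a space $P$ and maps $h\colon\Conf_\Gamma\to P$ and $s\colon P\to\Conf_\Gamma$, such that $s^*h^*$ is the identity and all colours of $g$ lie in the image of $h^*$. Then $gsh$ has the same colouring as $g$ and factors through $P$.

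In type (b), let $Q$ be the tetrahedron. Choose $p\in Q$, taking $p=\infty$ if possible, and let $h$ be the conformal projection to $P=\Conf_3$ defined by $p$ and $Q\setminus p$. To define $s$, fix a diffeomorphism of $\R^n$ onto an open ball. Use it to place the three points indexed by $Q\setminus p$, and put all other points at fixed distinct positions outside the closed ball. The map $hs$ is induced by a self-embedding of $\R^n$, so it is the identity on mod $2$ cohomology.

In type (a), each colour $u$ is represented by a map $h_u\colon\Conf_\Gamma\to S$, by Lemma~\ref{lem:triangle}. Suppose that there are two distinct non-zero colours $u,v$, and take $h=(h_u,h_v)$. We have $uv=q(u+v)\neq0$, so by (OS4) some $s=\tau_{e,L}$ satisfies $s^*(uv)\neq0$. By Lemma~\ref{lem:isotropic}, neither $s^*u$ nor $s^*v$ equals $y_1+y_2$. Hence they are $y_1$ and $y_2$, after exchanging the two spheres if necessary.

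If there is only one non-zero colour $u$, take $h=h_u$, and let $s$ be the meridian of an edge of $u$. If there is none, let $P$ be a point. In both cases $P$ is a retract of $S\times S$.
\end{proof}

\begin{theorem}\label{thm:realise}
If $n$ is even, then a graded homomorphism $H^\bullet(\Conf_m)\to H^\bullet(\Conf_\Gamma)$ is induced by a continuous map if and only if it commutes with $q$.
\end{theorem}
\begin{proof}
We have to realise each admissible colouring. As above, operadic composition reduces the problem to types (a) and (b).

Since $n$ is even, the antipodal map of $S$ has degree one. So each edge $e$ of $\K_m$ defines an integral class $\omega_e$, which does not depend on an orientation of the edge. Let $\{\mu_e\}$ be the dual basis of $\pi_{n-1}(\Conf_m)=H_{n-1}(\Conf_m;\mathbb Z)$. For a set $R$ of edges, put $\mu_R=\sum_{e\in R}\mu_e$.

The map $\tau_{e,L}$ shows that the Whitehead product $[\mu_e,\mu_{L\setminus e}]$ vanishes. Let $\overline R$ be the complement of $R$. Since lines have at most three points, we get
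\begin{equation}\label{eq:whitehead}
[\mu_R,\mu_{\overline R}]=\sum_L[\mu_{R\cap L},\mu_{\overline R\cap L}]=0.
\end{equation}

In type (a), let the colours be $u$ and $v$, and let $R$ be the set of edges of colour $u$. By~\eqref{eq:whitehead}, the map $\mu_R\vee\mu_{\overline R}$ extends to $S\times S\to\Conf_m$. Its composite with $(h_u,h_v)$ has the required colouring.

For type (b), let $\nu_1,\nu_2,\nu_3$ be the basis of $\pi_{n-1}(\Conf_3)$ dual to the classes $\omega_1,\omega_2,\omega_3$ of the edges. Attach two cells to a wedge of three copies of $S$ along $[\nu_1,\nu_2+\nu_3]$ and $[\nu_2,\nu_1+\nu_3]$. The resulting complex maps to $\Conf_3$, and the basis $\omega_1\omega_3,\omega_2\omega_3$ of the top integral cohomology pulls back to a basis. Both spaces are simply connected, so the map is a homotopy equivalence.

Let $h\colon\Conf_\Gamma\to\Conf_3$ be as in the previous proof. Each colour is a sum of one or three of the classes $h^*\omega_i$. For $i=1,2$, let $R_i$ be the set of edges whose colour involves $h^*\omega_i$. Send
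\[
\nu_1\mapsto\mu_{R_1},\qquad\nu_2\mapsto\mu_{R_2},\qquad\nu_3\mapsto\sum_e\mu_e-\mu_{R_1}-\mu_{R_2}.
\]
By~\eqref{eq:whitehead}, this extends to a map $\Conf_3\to\Conf_m$. Its composite with $h$ has the required colouring.
\end{proof}

The cohomology of $\Conf_k$ carries a well-known hidden action of the symmetric group $\Sigma_{k+1}$, see~\cite{EaR} and the references there. Modulo $2$, there are no further homotopy symmetries.

\begin{cor}
For $k\geq3$, the automorphisms of $H^\bullet(\Conf_k;\F_2)$ induced by continuous maps form the group $\Sigma_{k+1}$, which acts by permuting the triangles of $\widehat{\K}_k=\K_{k+1}$.
\end{cor}
\begin{proof}
The colouring of an automorphism gives distinct colours to all edges, so it is prime. For $k\geq4$ it has at least six colours, and so it is of type (c). For $k=3$ it consists of three faces of a tetrahedron, and it is of type (c) with $p$ their common vertex. The choices of $(p,\sigma_1,\dots,\sigma_k)$ are the permutations of the $k+1$ vertices, and distinct permutations act differently on the triangles.
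\end{proof}

\appendix
\section{Prime colourings}\label{app}
In this appendix, we prove Proposition~\ref{prop:prime}. A set of vertices is called prime if the colouring induced on it is prime. We use two results on edge colourings of complete graphs.
\begin{itemize}
\item A prime colouring without rainbow triples uses at most two colours (Gallai~\cite{Gal}).
\item If the colouring is prime, and a prime set $Y$ omits at least two vertices, then $Y\cup\{z,z'\}$ is prime for some distinct $z,z'\notin Y$ (Ehrenfeucht and Rozenberg~\cite{EhR}).
\end{itemize}

Let $Y$ be prime and $z\notin Y$. We call $z$ \emph{uniform} on $Y$ if $c(zy)$ does not depend on $y\in Y$. We call $z$ a \emph{twin} of $y\in Y$ if $c(zu)=c(yu)$ for all $u\in Y\setminus y$. A module of $Y\cup z$ meets $Y$ in a module. So $Y\cup z$ is prime exactly when $z$ is neither uniform nor a twin.

Call $Y$ \emph{good} if it is prime, contains a rainbow triple, and is of type (b) or (c). A rainbow triple is good, and it is of both types. By the two results above, it suffices to show that a prime set obtained from a good set by adding one or two vertices is good.\\

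\noindent\textbf{Step 1:} Let $Y$ be good of type (b), with tetrahedron $Q$, and let $z\notin Y$. Let $Y_1$ be the set of $y\in Y$ for which $c(zy)$ is not a face of $Q$. We show that if $Y_1\neq\varnothing$, then one of the following holds:
\begin{itemize}
\item[(i)] $Y_1=\{y\}$, and $z$ is a twin of $y$;
\item[(ii)] $z$ is uniform on $Y$;
\item[(iii)] $|Y|=3$ and, in the notation of~\eqref{eq:conformal}, there is a vertex $w\notin Q$ with $c(zy)=\{p,\sigma_y,w\}$ for all $y\in Y$.
\end{itemize}

Two distinct faces determine their tetrahedron. So for $y\in Y_1$ and $u\in Y\setminus Y_1$, the triple $\{z,y,u\}$ is not rainbow, and $c(yu)=c(zu)$. Thus $Y_1$ is a module of $Y$. If it is a single vertex, we get (i).

Otherwise $Y_1=Y$. If $c(zy)\neq c(zu)$, then $\{z,y,u\}$ is rainbow. So $c(zy)\cup c(zu)$ is a tetrahedron different from $Q$, and it meets $Q$ in the face $c(yu)$. Hence the level sets of $y\mapsto c(zy)$ are modules of $Y$. This function is therefore constant, which gives (ii), or injective.

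In the injective case, each $c(zy)$ consists of an edge $\varepsilon_y$ of $Q$ and a common vertex $w\notin Q$, and $c(yu)=\varepsilon_y\cup\varepsilon_u$. The edges $\varepsilon_y$ are distinct and meet pairwise, so there are exactly three of them. They do not form a triangle, since $Y$ is rainbow. So they have a common vertex, and we get (iii).\\

\noindent\textbf{Step 2:} Let $Y$ be good of type (c) with $|Y|\geq4$, and let $z\notin Y$. We identify $y$ with $\sigma_y$. We show that $z$ is uniform or a twin, or else $Y\cup z$ is of type (c).

Every triple $R\subset Y$ is good of type (b), with tetrahedron $R\cup p$. The tetrahedra of the triples containing a given vertex $y$ intersect in $\{p,y\}$, so $c(zy)$ is not a face of all of them. Hence one of (i)--(iii) holds for some triple $R$.

Suppose that $z$ is uniform on $R$, with colour $\gamma$, and let $u\in Y\setminus R$. There is a triple, consisting of $u$ and two vertices of $R$, whose tetrahedron does not have $\gamma$ as a face. For this triple only (ii) is possible, so $c(zu)=\gamma$. Thus $z$ is uniform on $Y$.

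In cases (i) and (iii), there are distinct $y_1,y_2\in R$ and a vertex $w\neq p,y_1,y_2$ with $c(zy_i)=\{p,y_i,w\}$ for $i=1,2$. Let $u\in Y\setminus\{y_1,y_2,w\}$. For the triple $\{y_1,y_2,u\}$ only (iii) is possible, so $c(zu)=\{p,u,w\}$. If $w\in Y$, then $z$ is a twin of $w$. Otherwise $Y\cup z$ is of type (c).

Steps 1 and 2 together show that a prime extension of a good set by one vertex is good.\\

\noindent\textbf{Step 3:} Let $Y$ be good, and let $Y\cup\{z,z'\}$ be prime. If $Y\cup z$ or $Y\cup z'$ is prime, we add the vertices one at a time. So assume that each of $z,z'$ is uniform or a twin.

They are not both uniform, since $Y$ is not a module. Say that $z$ is a twin of $y$. Since $\{y,z,z'\}$ and $\{y,z\}$ are not modules, $z'$ is not a twin of $y$, and $c(z'z)\neq c(z'y)$.

The set $Y'=(Y\setminus y)\cup z$ has the same colouring as $Y$, so it is good. If $Y'\cup z'$ is prime, we again add the vertices one at a time. So assume that $z'$ is uniform or a twin with respect to $Y'$ as well. It is not a twin of $z$, because it is not a twin of $y$.

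Since $c(z'z)\neq c(z'y)$, the vertex $z'$ cannot be uniform on both $Y$ and $Y'$, nor a twin of the same vertex in both. Hence, in one of these sets it is a twin of some $u\in Y\setminus y$. In the other it is uniform, or a twin of some $u'\in Y\setminus\{y,u\}$.

This is impossible if $Y$ is of type (c) with $|Y|\geq4$. Indeed, $c(z'v)=\{p,u,v\}$ for all $v\in Y\setminus\{y,u\}$. These colours are not all equal. Also, for $v\neq u'$ they differ from $c(u'v)=\{p,u',v\}$.

So $Y$ is of type (b), with some tetrahedron $Q$. Since $z'$ is a twin of $u$, the colours $c(z'v)$ with $v\in Y\setminus\{y,u\}$ are faces of $Q$, and so is one of $c(z'y)$, $c(z'z)$. The second description of $z'$ shows that the other one is a face of $Q$, and so is $c(z'u)$. Finally, the triple $\{z',z,y\}$ carries two distinct faces of $Q$, so $c(zy)$ is a face of $Q$ as well. Thus $Y\cup\{z,z'\}$ is good of type (b). \qed

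\end{document}
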